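\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}

\title{Subspaces of $L_p$ That Are Farther from $\ell_p^n$ than Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha=|1/2-1/p|$. The Banach--Mazur distance from $\ell_2^n$ to $\ell_p^n$ equals $n^{\alpha}$. We ask whether, up to a constant, this is the largest distance from an $n$-dimensional subspace of $L_p$ to $\ell_p^n$, and we show that the answer is negative for every $2<p<\infty$. A random $n$-dimensional subspace of $\ell_p^{2n}$ has distance $n^{4\alpha/3}$ from $\ell_p^n$, up to constant factors when $2<p<4$ and up to a factor $(\log n)^{2/3}$ when $p\geq4$. With the same precision, we determine the cost of factoring the identity of this subspace through $\ell_p^m$ for each $n\leq m\leq 2n$. The main tool is a sampling martingale that makes the coefficients of a basis sparse while keeping its inverse under control.
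\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of Lewis \cite{Lewis} is the starting point for much of the local theory of $L_p$. It says that every $n$-dimensional subspace $X$ of $L_p$ satisfies $d(X,\ell_2^n)\leq n^{\alpha}$ and is the range of a projection of norm at most $n^{\alpha}$. Here $d$ is the Banach--Mazur distance and
\[
\alpha:=\Big|\frac12-\frac1p\Big|.
\]
Since $d(\ell_p^n,\ell_2^n)=n^{\alpha}$, no $n$-dimensional subspace of $L_p$ is farther from $\ell_2^n$ than $\ell_p^n$ is.

Johnson and Schechtman \cite{JS} proved a result in which the two spaces exchange roles. The constant of equivalence between a normalized $K$-unconditional sequence in $\ell_p$ and the unit vector basis is largest, up to a factor depending on $K$, when the sequence spans a Euclidean space. This paper shows that for $2<p<\infty$ Euclidean space is no longer extremal once arbitrary subspaces are allowed.

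\subsection{The distance to $\ell_p^n$}

All spaces in this paper are real. The basis-free form of the Johnson--Schechtman theorem is the following question.

\begin{problem}{\rm (Distance problem)}\label{pr1}
Given $1\leq p<\infty$, is there a constant $C_p$ such that $d(X,\ell_p^n)\leq C_p\, n^{\alpha}$ for every $n$ and every $n$-dimensional subspace $X$ of $L_p$?
\end{problem}

Passing through $\ell_2^n$ gives only $d(X,\ell_p^n)\leq n^{2\alpha}$. The question becomes easier if the target is allowed more than $n$ coordinates. For $m\geq n=\dim X$, set
\[
\varphi_m(X):=\inf\big\{\|S\|\cdot\|V\|:\ S:X\to\ell_p^m,\ \ V:\ell_p^m\to X,\ \ VS=\mathrm{id}_X\big\}.
\]
This quantity is nonincreasing in $m$, and $\varphi_n(X)=d(X,\ell_p^n)$. If $X\subset\ell_p^{2n}$, then Lewis's projection gives $\varphi_{2n}(X)\leq n^{\alpha}$.

\begin{problem}{\rm (Factorization problem)}\label{pr2}
How large must $m-n$ be in order that $\varphi_m(X)=O(n^{\alpha})$ for all $n$-dimensional subspaces $X$ of $\ell_p^{2n}$?
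\end{problem}

\subsection{Our contributions}

From now on we fix $2<p<\infty$ and assume that $n$ is large in terms of $p$. Let $X_n$ be a uniformly distributed $n$-dimensional subspace of $\ell_p^{2n}$. An event holds \emph{with high probability} if its probability is at least $1-\exp(-n^{c_p})$ for some $c_p>0$. We write
\[
\omega_n:=\begin{cases}1&\text{if }2<p<4,\\ (\log n)^{4/3}&\text{if }4\leq p<\infty.\end{cases}
\]

\subsubsection{The distance problem}

Our main result answers Problem \ref{pr1} in the negative for every $2<p<\infty$.

\begin{theorem}\label{th-main}
With high probability,
\[
c_p\,\omega_n^{-1/2}\, n^{4\alpha/3}\leq d(X_n,\ell_p^n)\leq C_p\, n^{4\alpha/3}.
\]
\end{theorem}

For example, a typical half-dimensional subspace of $\ell_3^{2n}$ has distance of exact order $n^{2/9}$ from $\ell_3^n$, whereas $d(\ell_2^n,\ell_3^n)=n^{1/6}$. By duality, the same estimates hold for the distance from a random $n$-dimensional quotient of $\ell_q^{2n}$ to $\ell_q^n$, where $1/p+1/q=1$.

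\begin{remark}
We do not settle Problem \ref{pr1} for $1\leq p<2$. In that range a random half-dimensional subspace is uniformly Euclidean, so it is not a counterexample. Also, the upper bound in Theorem \ref{th-main} concerns $X_n$ only. We do not know whether some other subspace of $L_p$ gives an exponent larger than $4\alpha/3$.
\end{remark}

\subsubsection{The factorization problem}

Theorem \ref{th-main} is the case $m=n$ of the next two results.

\begin{theorem}\label{th-lower}
Let $n\leq m\leq 2n$. With high probability,
\[
\varphi_m(X_n)\geq c_p\, n^{\alpha}\Big(\frac{n}{m-n+\omega_n\, n^{1-2\alpha/3}}\Big)^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{th-upper}
Let $n\leq m\leq 2n$. With high probability,
\[
\varphi_m(X_n)\leq C_p\, n^{\alpha}\Big(\frac{n}{m-n+n^{1-2\alpha/3}}\Big)^{1/2}.
\]
\end{theorem}

In particular, for $2<p<\infty$ the answer to Problem \ref{pr2} is that $m-n$ must be proportional to $n$.

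We now outline the proof of the lower bound. Write $X_n$ as the row space of a Gaussian matrix $\Gamma$. A good factorization yields a coefficient matrix $A$, depending on $\Gamma$, such that $\Gamma A$ has a small pseudoinverse. We exclude this in three steps.
\begin{enumerate}[\rm (i)]
\item We replace the columns of $A$, one after another, by sparse random vectors. Each error is chosen orthogonal to the corresponding row of the current inverse, so that the inverse evolves as a martingale.
\item The sparsity obtained in (i) deteriorates when $(\Gamma A)^{\dagger}\Gamma$ has long columns. We show that many independent long columns are so unlikely that they compensate for this loss. Hence all columns become short after a projection of small corank.
\item The resulting sparse matrices are few enough for a union bound. For each of them, the product with the Gaussian matrix has many small singular values.
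\end{enumerate}

\subsection{Comparison with previous work}

The closest earlier results concern $p=\infty$, where every finite-dimensional space is admissible and Problem \ref{pr1} asks about the distance to the cube. Szarek \cite{Sz90} proved a lower bound of order $\sqrt n\log n$. Up to logarithms, the exponent was raised to $5/9$ by Tikhomirov \cite{Tik}, and to $5/8$ by Hmadi and by Friedland (see \cite{Fr58}). Friedland \cite{Fr} then obtained $cn^{2/3}(\log n)^{-5/6}$ for polars of Gaussian polytopes with $2n$ generators. This matches the upper bound $2n^{2/3}$ of Friedland, Naor and Youssef \cite{FNY} up to the logarithm.

These results say something about finite $p$ through the triangle inequality. Changing the norm from $\ell_\infty$ to $\ell_p$ costs a factor of order $n^{1/p}$ on each side, so \cite{Fr} gives $d(X_n,\ell_p^n)\geq n^{2/3-2/p-o(1)}$. This exceeds $n^{\alpha}$ only when $p>6$. Theorem \ref{th-main} covers all $p>2$, and it improves the exponent $\frac23-\frac2p$ to its correct value $\frac23-\frac4{3p}$. We have not found an earlier treatment of Problem \ref{pr2}.

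We use several ideas from these papers. Playing the small singular values of a Gaussian matrix against a net of coefficient matrices goes back to \cite{Sz90}. The reduction to the Euclidean norms of the rows of the inverse, and its weighted form, appear in \cite{Fr58,Fr}. Friedland \cite{Fr} also uses perturbations $I+Q$ with $Q^2=0$, inside a second-variation argument for a penalized minimizer. We instead combine such perturbations with Maurey's sampling method \cite{Maurey}. Finally, our upper bound enlarges the small singular values of a selected basis, in the spirit of the completion step of \cite{FNY}.

\section{Preliminaries}

\subsection{Notations}

Put $[n]:=\{1,\ldots,n\}$ and $q:=p/(p-1)$, so that $\alpha=1/q-1/2$. The Euclidean norm is $|\cdot|$. For a matrix $M$, the symbols $\|M\|$, $\|M\|_F$, $M^{\dagger}$ and $\nnz(M)$ denote its operator norm, Frobenius norm, Moore--Penrose pseudoinverse and number of nonzero entries. Its singular values are $s_1(M)\geq s_2(M)\geq\cdots$, and $M_J$ is the submatrix with columns in $J$. The Frobenius distance from $M$ to the matrices of rank at most $r$ is
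\[
\delta_r(M):=\Big(\sum_{i>r}s_i(M)^2\Big)^{1/2}.
\]
The letters $c,C$ denote positive absolute constants, and $c_p,C_p$ may depend on $p$. Their values can change from line to line.

A \emph{Gaussian matrix}, of any size, has independent $N(0,1/n)$ entries. Throughout, $\Gamma$ is an $n\times 2n$ Gaussian matrix with columns $\gamma_1,\ldots,\gamma_{2n}$. We identify $X_n$ with $\R^n$ under the norm $\|x\|_X:=\|\Gamma^Tx\|_p$. We also define
\[
\mathcal A_m:=\Big\{A=[a_1,\ldots,a_m]\in\R^{2n\times m}:\ \sum_{i=1}^m\|a_i\|_q^2\leq m\Big\}.
\]

\subsection{Gaussian matrices}

The first lemma collects standard facts. Parts (i) and (ii) are in \cite{DS}, and (iii) is Chevet's inequality (see \cite{Gordon}).

\begin{lemma}\label{lem-gauss}
Let $G$ be an $a\times b$ Gaussian matrix and let $t>0$.
\begin{enumerate}[\rm (i)]
\item If $a\leq b$, each of the inequalities $s_1(G)\leq(\sqrt b+\sqrt a+t)/\sqrt n$ and $s_a(G)\geq(\sqrt b-\sqrt a-t)/\sqrt n$ fails with probability at most $e^{-t^2/2}$.
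\item If $f$ is $\lambda$-Lipschitz for $\|\cdot\|_F$, then $f(G)\leq\E f(G)+\lambda t/\sqrt n$ with probability at least $1-e^{-t^2/2}$. If $\mathbb P(G\in\mathcal G)\geq1/2$ for a closed set $\mathcal G$, then with the same probability $G$ is within Frobenius distance $t/\sqrt n$ of $\mathcal G$.
\item For a fixed matrix $M$, a bounded set $\mathcal S\subset\R^b$ and a standard normal vector $g\in\R^b$,
\[
\E\sup_{y\in\mathcal S}|MGy|\leq\frac{C}{\sqrt n}\Big(\|M\|_F\sup_{y\in\mathcal S}|y|+\|M\|\,\E\sup_{y\in\mathcal S}|\langle g,y\rangle|\Big).
\]
\end{enumerate}
\end{lemma}

Part (i) and Kashin's theorem (see \cite[Chapter 6]{Pisier}) show that, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq-good}
\tfrac14|x|\leq|\Gamma^Tx|\leq3|x|\quad\text{and}\quad\|\Gamma^Tx\|_1\geq c\sqrt n\,|x|\qquad\text{for all }x\in\R^n.
\end{equation}

\begin{lemma}{\rm\cite{Sz91}}\label{lem-szarek}
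Let $G$ be an $h\times h$ Gaussian matrix and let $1\leq d\leq h/2$. With probability at least $1-Ce^{-cd^2}$,
\[
\frac{cd}{\sqrt{hn}}\leq s_{h-d}(G)\leq\frac{Cd}{\sqrt{hn}}.
\]
\end{lemma}

\subsection{Small singular values for a fixed coefficient matrix}

\begin{lemma}\label{lem-edge}
Let $1\leq d\leq n/20$, $m\leq n+d$ and $N\geq2n$. Fix $B\in\R^{N\times m}$, and let $G$ be an $n\times N$ Gaussian matrix. There are a fixed matrix $O$ with orthonormal columns and a random matrix $U\in\R^{2d\times n}$ with orthonormal rows such that $UGO$ is a Gaussian matrix and, with probability at least $1-Ce^{-cd^2}$,
\[
\|UG(I-OO^T)\|\leq\frac{Cd}{n}\qquad\text{and}\qquad\|UGB\|\leq\frac{Cd}{n}\cdot\frac{\|B\|_F}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $h=\lfloor n/2\rfloor$. Take an orthonormal basis of $\R^N$ consisting of left singular vectors of $B$, in decreasing order of the singular values. Split it into consecutive blocks $O_1,O_2,O_3,O$ of sizes $n-h$, $h$, $d$ and $N-n-d$. Then $O^TB=0$ and $\|O_2^TB\|\leq\sqrt{2/n}\,\|B\|_F$. The matrices $GO_1,GO_2,GO_3,GO$ are independent and Gaussian.

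Let $H\subset\R^n$ be the orthogonal complement of the range of $GO_1$. Given $GO_1$, the projection of $GO_2$ onto $H$ is an $h\times h$ Gaussian matrix. Let $H'\subset H$ be spanned by its left singular vectors for the $3d$ smallest singular values. The subspace $H'\cap\ker(GO_3)^T$ has dimension at least $2d$. Choose the rows of $U$ in it, as a measurable function of $GO_1,GO_2,GO_3$.

Since $U$ is independent of $GO$, the matrix $UGO$ is Gaussian. Moreover,
\[
UG(I-OO^T)=UGO_2O_2^T\qquad\text{and}\qquad UGB=UGO_2O_2^TB.
\]
Lemma \ref{lem-szarek} gives $\|UGO_2\|\leq Cd/n$ with the stated probability.
\end{proof}

\section{Sampling that preserves the inverse}

This section develops the sparsification procedure. It rests on the identity $(I+\xi e_i^T)^{-1}=I-\xi e_i^T$, which is valid whenever the $i$-th coordinate $\xi(i)$ vanishes.

\subsection{A martingale of inverses}

\begin{lemma}\label{lem-mart}
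Let $L\in\R^{m\times n}$ and $0<\varepsilon\leq1/2$. Let $z_1,\ldots,z_m\in\R^n$ be random vectors adapted to a filtration $(\mathcal F_i)$. Define
\[
W_0:=I_m,\qquad\xi_i:=W_{i-1}Lz_i,\qquad W_i:=(I-\xi_ie_i^T)W_{i-1}.
\]
Assume that for every $i$, almost surely,
\begin{equation}\label{eq-cond}
\xi_i(i)=0,\qquad\E[\xi_i\mid\mathcal F_{i-1}]=0,\qquad\E[|\xi_i|^2\mid\mathcal F_{i-1}]\leq\varepsilon.
\end{equation}
Then $W_m(I+LZ)=I$, where $Z=[z_1,\ldots,z_m]$. Furthermore, for each fixed $b\in\R^m$, the sequence $W_ib$ is a martingale with
\begin{equation}\label{eq-var}
\E|W_mb-b|^2\leq2\varepsilon|b|^2\qquad\text{and}\qquad\E|W_ib|^2\leq2|b|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_i=\sum_{r\leq i}z_re_r^T$. If $W_{i-1}(I+LZ_{i-1})=I$, then $W_{i-1}(I+LZ_i)=I+\xi_ie_i^T$, and so $W_i(I+LZ_i)=I$. The first assertion follows by induction.

The vectors $b_i=W_ib$ satisfy $b_i=b_{i-1}-b_{i-1}(i)\,\xi_i$, so they form a square-integrable martingale. In particular $\E\, b_{i-1}(i)^2\leq\E\, b_m(i)^2$. By orthogonality of the increments,
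\[
\E|b_m-b|^2\leq\varepsilon\sum_{i=1}^m\E\, b_{i-1}(i)^2\leq\varepsilon\,\E|b_m|^2=\varepsilon|b|^2+\varepsilon\,\E|b_m-b|^2.
\]
Both estimates in \eqref{eq-var} follow.
\end{proof}

\subsection{Sparse coefficient matrices}

Let $\mathcal B$ be the finite set of matrices in $\R^{(2n+2m)\times m}$ that have rank $m$ and entries in $n^{-10}\mathbb Z\cap[-n,n]$. The last $2m$ rows will be the coefficients of additional Gaussian vectors. Their purpose is to bound the smallest singular value of the coefficient matrix from below.

\begin{prop}\label{prop-sample}
Let $n\leq m\leq2n$ and $1\leq j\leq k$, and let $\rho\geq1$ satisfy $\rho^2k/j\leq n$. Fix $\Gamma$ satisfying \eqref{eq-good}, and fix $A\in\mathcal A_m$ such that $T=\Gamma A$ has rank $n$ and $\|T^{\dagger}\|_F^2\leq n\rho^2$. Let $P$ be an orthogonal projection on $\R^m$ of rank at most $k$ whose range contains $\ker T$, and set $L=(I-P)T^{\dagger}$. Assume that $R\geq1$ and $|L\gamma_l|\leq R$ for all $l\in[2n]$. Fix $J\subset[2n]$.

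Let $\Gamma'$ be an $n\times2m$ Gaussian matrix and put $\widetilde\Gamma=[\Gamma,\Gamma']$. With probability at least $1/2$ over $\Gamma'$, there are $B\in\mathcal B$ and $L'\in\R^{m\times n}$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $\nnz(B)\leq Cn^{1+2/p}R^2k/j$, $\ \|B\|_F^2\leq Cn$, and $\|B^{\dagger}\|^2\leq C\rho^2k/j$.
\item $\|L'\|_F^2\leq40n\rho^2$ and $\|(L'-L)\Gamma_J\|_F\leq R\sqrt{|J|}/50$.
\item $L'\widetilde\Gamma B=I-P+D+\Delta$, where $D=DP$, $\ \|D\|_F^2\leq j$ and $\|\Delta\|\leq1/2$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem-mart} with $\varepsilon=10^{-5}j/k$ and
\[
z_i=\Gamma(a_i'-a_i)+\Gamma'\theta_i.
\]
The columns of $\Gamma'$ with indices $2i-1$ and $2i$ are revealed at step $i$. Write $L_i=W_iL$, and let $x_i^T$ be the $i$-th row of $L_{i-1}$. The first condition in \eqref{eq-cond} reads $\langle x_i,z_i\rangle=0$.

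\emph{Choice of $a_i'$.} If $a_i=0$, take $a_i'=0$. Otherwise let $u_i=\|a_i\|_1$, and consider the simplex with vertices $u_i\,\mathrm{sign}(a_i(l))\,e_l$, where $l$ runs over the support of $a_i$. Its section by the equation $\langle x_i,\Gamma y\rangle=\langle x_i,\Gamma a_i\rangle$ contains $a_i$. Every vertex of this section lies on an edge or at a vertex of the simplex, and thus has at most two nonzero entries. Let $y$ be a random vertex of the section with conditional mean $a_i$.

The signs are constant on the simplex, so $|y(l)|$ has conditional mean $|a_i(l)|$. By the Cauchy--Schwarz inequality,
\[
\E\big[|L_{i-1}\Gamma y|^2\mid\mathcal F_{i-1}\big]\leq v_i:=u_i\sum_l|a_i(l)|\,|L_{i-1}\gamma_l|^2.
\]
Let $a_i'$ be the average of $r_i:=\lceil u_i^2+2v_i/\varepsilon\rceil$ conditionally independent copies of $y$. Then $\Gamma(a_i'-a_i)$ is conditionally centered and orthogonal to $x_i$. Its image under $L_{i-1}$ has conditional second moment at most $\varepsilon/2$. Since $|y|\leq u_i$, we also have $\E|a_i'|^2\leq|a_i|^2+1$.

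\emph{Choice of $\theta_i$.} Take $\theta_i\in\R^{2m}$ supported on $\{2i-1,2i\}$ such that
\[
\langle x_i,\Gamma'\theta_i\rangle=0\qquad\text{and}\qquad|\theta_i|^2=\frac{\varepsilon n}{4\max\{\|L_{i-1}\|_F^2,\,n\rho^2\}},
\]
and multiply it by an independent random sign. By the Cauchy--Schwarz inequality, the conditional second moment of $L_{i-1}\Gamma'\theta_i$ is at most $|\theta_i|^2\cdot2\|L_{i-1}\|_F^2/n\leq\varepsilon/2$. The random sign removes the cross term with $a_i'-a_i$. Hence \eqref{eq-cond} holds.

\emph{Estimates.} Put $W=W_m$, $L'=WL$ and $D=(I-W)P$. Let $\widetilde A$ be the matrix whose $i$-th column consists of $a_i'$ followed by $\theta_i$, so that $\widetilde\Gamma\widetilde A=T+Z$. As the range of $P$ contains $\ker T$, we have $LT=I-P$. Therefore
\begin{equation}\label{eq-inverse}
L'\widetilde\Gamma\widetilde A=W(I+LZ)-WP=I-P+D.
\end{equation}
H\"older's inequality gives $\sum_iu_i^2\leq(2n)^{2/p}m\leq4n^{1+2/p}$, and \eqref{eq-var} gives $\E v_i\leq2u_i^2R^2$. The $i$-th column of $\widetilde A$ has at most $2r_i+2$ nonzero entries, and $|\theta_i|\leq 1$. Using \eqref{eq-var} once more, we obtain
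\begin{gather*}
\E\nnz(\widetilde A)\leq Cn^{1+2/p}R^2/\varepsilon,\qquad\E\|\widetilde A\|_F^2\leq3m,\\
\E\|D\|_F^2\leq2\varepsilon k,\qquad\E\|(L'-L)\Gamma_J\|_F^2\leq2\varepsilon|J|R^2.
\end{gather*}
Each of these four quantities exceeds $20$ times its bound with probability at most $1/20$. By Doob's maximal inequality, $\max_i\|L_i\|_F^2\leq40n\rho^2$ except with probability $1/20$. Also $\|\Gamma'\|\leq4$ except with probability $1/20$. Thus all six estimates hold together with probability at least $7/10$.

On this event $|\theta_i|^2\geq\varepsilon/(160\rho^2)$ for all $i$. The vectors $\theta_i$ have disjoint supports, so
\[
s_m(\widetilde A)^2\geq\frac{\varepsilon}{160\rho^2}\geq\frac cn.
\]
Let $B$ be obtained by rounding the entries of $\widetilde A$ towards zero to multiples of $n^{-10}$. Then $\|B-\widetilde A\|\leq4n^{-9}$, and so $s_m(B)\geq s_m(\widetilde A)/2$. It follows that $B\in\mathcal B$ and that (i) and (ii) hold. Since $\|L'\widetilde\Gamma\|\leq Cn$, property (iii) follows from \eqref{eq-inverse} with $\Delta=L'\widetilde\Gamma(B-\widetilde A)$.
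\end{proof}

\section{The lower bound: Proof of Theorem \ref{th-lower}}

Theorem \ref{th-lower} is a consequence of the following estimate, in which $A$ may depend on $\Gamma$. Section \ref{sec-all} proves it with the factor $(\log n)^{4/3}$ for all $p>2$. Section \ref{sec-small} removes this factor when $p<4$.

\begin{theorem}\label{th-inverse}
Let $n\leq m\leq2n$. With high probability, every $A\in\mathcal A_m$ for which $\Gamma A$ has rank $n$ satisfies
\[
\|(\Gamma A)^{\dagger}\|_F^2\geq\frac{c_p\,n^2}{m-n+\omega_n\,n^{1-2\alpha/3}}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th-lower}]
Assume \eqref{eq-good}, and let $VS=\mathrm{id}$ be a factorization of $X_n$ through $\ell_p^m$ with $\|S\|=1$. Each coordinate of $S$ is a functional of norm at most one. By the Hahn--Banach theorem it has the form $x\mapsto\langle\Gamma f_i,x\rangle$ with $\|f_i\|_q\leq1$. Writing $x_i=Ve_i$, we have $\sum_i\Gamma f_ix_i^T=I_n$.

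Since $|\langle\gamma_l,x\rangle|\leq\|x\|_X$, applying $V$ to sign vectors gives $\sum_i|\langle\gamma_l,x_i\rangle|\leq m^{1/p}\|V\|$ for each $l$. Sum over $l\in[2n]$ and use \eqref{eq-good} to get
\[
b:=\frac1m\sum_{i=1}^m|x_i|\leq Cn^{-\alpha}\|V\|.
\]
Set $w_i=|x_i|/b$. Let $A$ have columns $w_i^{1/2}f_i$, and let $L$ have rows $w_i^{-1/2}x_i^T$, with a zero row when $x_i=0$. Then $A\in\mathcal A_m$ and $\Gamma AL=I_n$. Among all right inverses the pseudoinverse has the least Frobenius norm, so
\[
\|(\Gamma A)^{\dagger}\|_F^2\leq\|L\|_F^2=mb^2\leq Cn^{1-2\alpha}\|V\|^2.
\]
Theorem \ref{th-inverse} now gives the required bound on $\|V\|$.
\end{proof}

We will use one trivial estimate in both parts of the proof of Theorem \ref{th-inverse}. Under \eqref{eq-good}, the matrix $T=\Gamma A$ satisfies $n=\tr(TT^{\dagger})\leq3\sqrt{2n}\,\|T^{\dagger}\|_F$, and hence
\begin{equation}\label{eq-trivial}
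\|T^{\dagger}\|_F^2\geq n/18.
\end{equation}

\subsection{Proof of Theorem \ref{th-inverse} with a logarithmic factor}\label{sec-all}

Let $c_0\leq1/20$ be a small absolute constant, to be fixed at the end. Define
\[
j:=\big\lceil n^{1-2\alpha/3}(\log n)^{1/3}\big\rceil,\qquad k:=m-n+\lceil8j\log n\rceil,\qquad\rho^2:=\frac{c_0n}{k},\qquad\lambda^2:=\frac{n\rho^2}{j}.
\]
It suffices to show that, with high probability, no $A$ as in the theorem has $\|(\Gamma A)^{\dagger}\|_F^2\leq n\rho^2$, provided that $k\leq c_0n$. Indeed, for $k>c_0n$ the theorem follows from \eqref{eq-trivial}. So we may assume $\rho\geq1$. Note that $\rho^2k/j\leq n$. Since $j^3\geq n^{2+2/p}\log n$, we also have
\begin{equation}\label{eq-balance}
\rho^2\cdot\frac kj\cdot n^{1+2/p}\log n\leq c_0j^2.
\end{equation}

Let $\widetilde\Gamma=[\Gamma,\Gamma']$ be as in Proposition \ref{prop-sample}, with $\Gamma'$ independent of $\Gamma$. For $B\in\mathcal B$, put
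\[
T_B:=\widetilde\Gamma B\qquad\text{and}\qquad M_B:=(T_BT_B^T+\lambda^{-2}I)^{-1}.
\]

\begin{lemma}\label{lem-uniform}
There is an absolute constant $c_1>0$ such that, with probability at least $1-e^{-n}$, every $B\in\mathcal B$ has the following properties.
\begin{enumerate}[\rm (i)]
\item The matrix $T_B$ has rank $n$, and for all $J\subset[2n]$,
\[
\|M_B^{1/2}\Gamma_J\|_F\leq\sqrt{|J|}\Big(\|B^{\dagger}\|+\sqrt{\tfrac1n\tr M_B}\Big)+\rho\sqrt{\frac{32\nnz(B)\log n}{j}}.
\]
\item If $\nnz(B)\log n\leq c_1k^2$, then $T_B$ has $2k$ singular values that are at most $Ckn^{-3/2}\|B\|_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank assertion holds almost surely. At most $(36n^{13})^h\leq n^{14h}$ members of $\mathcal B$ have exactly $h$ nonzero entries, and necessarily $h\geq m\geq n$.

Fix such a $B$, and let $\Pi=I-BB^{\dagger}$. Then
\[
\widetilde\Gamma=T_BB^{\dagger}+\widetilde\Gamma\Pi,
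\]
and $\widetilde\Gamma\Pi$ is independent of $T_B$. Since $\|M_B^{1/2}T_B\|\leq1$, the first summand contributes at most $\sqrt{|J|}\,\|B^{\dagger}\|$ to $\|M_B^{1/2}\Gamma_J\|_F$.

Given $T_B$, the contribution of the second summand has the law of $f(G)=\|M_B^{1/2}G\,\Pi_J\|_F$ for a Gaussian matrix $G$. The function $f$ is $\lambda$-Lipschitz, and $\E f^2\leq|J|\tr M_B/n$. By Lemma \ref{lem-gauss}(ii) with $t^2=32h\log n$, the inequality in (i) fails with probability at most $n^{-16h}$. There are $4^n\leq n^h$ sets $J$. Thus the total probability of failure in (i) is at most $\sum_{h\geq n}n^{-h}$.

For (ii), apply Lemma \ref{lem-edge} with $d=k$ to each of the at most $2e^{14c_1k^2}$ relevant matrices. If $c_1$ is small, the total probability of failure is at most $Ce^{-ck^2}$. Since $k^2\geq n^{4/3}$, the lemma follows.
\end{proof}

By Markov's inequality, with high probability $\Gamma$ satisfies \eqref{eq-good} and the event in Lemma \ref{lem-uniform} has conditional probability at least $2/3$ given $\Gamma$. Fix such a $\Gamma$. Suppose, for a contradiction, that some $A\in\mathcal A_m$ gives a matrix $T=\Gamma A$ of rank $n$ with $\|T^{\dagger}\|_F^2\leq n\rho^2$.

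Call a pair $(P,R)$ \emph{admissible} if it satisfies the hypotheses of Proposition \ref{prop-sample} for this $T$. Since $1/2+2/3>1$, for each admissible pair and each $J$ there are $\Gamma'$, $B$ and $L'$ that satisfy the conclusions of Proposition \ref{prop-sample} and Lemma \ref{lem-uniform} at the same time.

For any such choice, the matrix $L''=(I+\Delta)^{-1}L'$ satisfies $L''T_B=I-K$, where $K=(I+\Delta)^{-1}(P-D)$. The rank of $K$ is at most $k$ because $D=DP$. Multiplying by $T_B^{\dagger}$ on the right gives $T_B^{\dagger}=L''+KT_B^{\dagger}$. Consequently
\begin{equation}\label{eq-tail}
\delta_k(T_B^{\dagger})^2\leq\|L''\|_F^2\leq160n\rho^2,
\qquad
\tr M_B\leq k\lambda^2+\delta_k(T_B^{\dagger})^2\leq161n\rho^2\,\frac kj.
\end{equation}

The next lemma shortens the columns of $T^{\dagger}\Gamma$ at a small cost in rank.

\begin{lemma}\label{lem-halve}
There is an absolute constant $C_1\geq2$ such that the following holds for all sufficiently small $c_0$. Let $(P,R)$ be admissible with $R\geq R_*:=C_1\rho\sqrt{k/j}$. Then there is an orthogonal projection $P'$ whose range contains that of $P$, with $\operatorname{rank}P'\leq\operatorname{rank}P+4j$ and
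\[
|(I-P')T^{\dagger}\gamma_l|\leq R/2\qquad\text{for all }l\in[2n].
\]
\end{lemma}

\begin{proof}
Let $L=(I-P)T^{\dagger}$. Select columns of $L\Gamma$ one at a time, each at distance more than $R/2$ from the span of those already selected. If this stops before $4j$ columns are chosen, we obtain $P'$ by adding their span to the range of $P$. Otherwise, let $J$ index the first $4j$ of them and put $F=L\Gamma_J$. We will bound $\delta_j(F)$ from both sides.

The product of the $4j$ singular values of $F$ is at least $(R/2)^{4j}$. Since $\|F\|_F^2\leq4jR^2$, the product of the largest $2j$ is at most $(2R^2)^j$. Hence $s_{2j}(F)^{2j}\geq(R^2/32)^j$, and so
\begin{equation}\label{eq-below}
\delta_j(F)\geq\sqrt j\,s_{2j}(F)\geq\sqrt j\,R/6.
\end{equation}

Now take $\Gamma'$, $B$ and $L'$ for this pair $(P,R)$ and this set $J$. The matrix $Y=L'M_B^{-1/2}$ satisfies $YY^T=Y_0Y_0^T$, where
\[
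Y_0=\big[L'T_B,\ \lambda^{-1}L'\big]=\big[I-P+\Delta,\ 0\big]+\big[D,\ \lambda^{-1}L'\big].
\]
The first matrix on the right has norm at most $3/2$. The second has squared Frobenius norm at most $41j$. Therefore $s_{j+1}(Y)\leq3/2+\sqrt{41}<8$. As $L'\Gamma_J=YM_B^{1/2}\Gamma_J$, we get
\[
\delta_j(F)\leq8\|M_B^{1/2}\Gamma_J\|_F+\|(L'-L)\Gamma_J\|_F.
\]
Proposition \ref{prop-sample}(i) and \eqref{eq-balance} give $\rho^2\nnz(B)\log n/j\leq Cc_0R^2j$. Inserting this estimate, the bound on $\|B^{\dagger}\|$ and \eqref{eq-tail} into Lemma \ref{lem-uniform}(i), we find
\[
\delta_j(F)\leq\sqrt j\Big(C\rho\sqrt{k/j}+C\sqrt{c_0}\,R+\frac R{25}\Big)\leq\sqrt j\,R\Big(\frac{C}{C_1}+C\sqrt{c_0}+\frac1{25}\Big).
\]
Here $C$ depends on neither $c_0$ nor $C_1$. For $C_1$ large and $c_0$ small, this contradicts \eqref{eq-below}.
\end{proof}

We can now finish the argument. Start with $P=I-T^{\dagger}T$, which has rank $m-n$, and with $R=3n$. This pair is admissible, since $|T^{\dagger}\gamma_l|\leq3\sqrt n\,\rho\leq3n$. Apply Lemma \ref{lem-halve} and halve $R$ for as long as $R\geq R_*$. This takes at most $2\log n$ steps, so the rank never exceeds $m-n+8j\log n\leq k$. We end with a projection $P$ for which $(P,R_*)$ is admissible.

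Take $\Gamma'$, $B$ and $L'$ for this last pair, with $J=\emptyset$. By Proposition \ref{prop-sample}(i) and \eqref{eq-balance},
\[
\nnz(B)\log n\leq CC_1^2\,\rho^2\Big(\frac kj\Big)^2n^{1+2/p}\log n\leq CC_1^2c_0\,kj\leq c_1k^2
\]
when $c_0$ is small. Since $\|B\|_F^2\leq Cn$, Lemma \ref{lem-uniform}(ii) shows that $T_B$ has $2k$ singular values of size at most $Ck/n$. Hence $\delta_k(T_B^{\dagger})^2\geq cn^2/k$. On the other hand, \eqref{eq-tail} gives $\delta_k(T_B^{\dagger})^2\leq160c_0n^2/k$. For a sufficiently small $c_0$ this is the desired contradiction. \qed

\subsection{Proof of Theorem \ref{th-inverse} for $2<p<4$}\label{sec-small}

In this range $\alpha<1/4$, and a deterministic rounding can replace the sampling. Set
\[
d:=m-n+\lceil n^{1-2\alpha/3}\rceil\qquad\text{and}\qquad\sigma:=d/n,
\]
so that $n^{-\alpha}\leq\sigma^{3/2}$. By \eqref{eq-trivial} we may assume $d\leq n/20$. For $y\in\R^{2n}$, define
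\[
\nu(y):=\sqrt\sigma\,|y|+n^{-\alpha}\|y\|_q.
\]

\begin{lemma}\label{lem-flat}
Fix $A_0\in\mathcal A_m$. With probability at least $1-Ce^{-cd^2}$, there is $U'\in\R^{d\times n}$ with orthonormal rows such that $\|U'\Gamma A_0\|\leq C\sigma$ and $|U'\Gamma y|\leq C_p\,\nu(y)$ for all $y\in\R^{2n}$.
\end{lemma}

\begin{proof}
Take $U$ and $O$ from Lemma \ref{lem-edge}, applied to $\Gamma$ and $A_0$, and let $G=U\Gamma O$. The set $\mathcal S=\{O^Ty:\nu(y)\leq1\}$ has Euclidean radius at most $\sigma^{-1/2}$. Each coordinate of $Og$ has variance at most one, so
\[
\E\sup_{z\in\mathcal S}|\langle g,z\rangle|\leq n^{\alpha}\,\E\|Og\|_p\leq C_p\sqrt n.
\]
By Lemma \ref{lem-gauss}(iii) and Markov's inequality, $\sup_{z\in\mathcal S}|Gz|\leq C_p$ with probability at least $1/2$. By Lemma \ref{lem-gauss}(ii), with probability at least $1-e^{-d^2/2}$ we can therefore write $G=G_1+G_2$, where $\sup_{z\in\mathcal S}|G_1z|\leq C_p$ and $\|G_2\|_F\leq d/\sqrt n$.

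We then have $s_{d+1}(G_2)\leq\sqrt\sigma$. So there is $Q\in\R^{d\times2d}$ with orthonormal rows and $\|QG_2\|\leq\sqrt\sigma$. For $U'=QU$,
\[
U'\Gamma y=QU\Gamma(I-OO^T)y+QG_1O^Ty+QG_2O^Ty.
\]
On the event in Lemma \ref{lem-edge}, each term has norm at most $C_p\,\nu(y)$. On the same event $\|U'\Gamma A_0\|\leq C\sigma$, because $\|A_0\|_F^2\leq2n$.
\end{proof}

Let $s=\sigma^{-1/\alpha}\leq n^{2/3}$ and $\tau=s^{-1/q}$. Given $A\in\mathcal A_m$, let $A_0\in\mathcal A_m$ be obtained by rounding each entry towards zero to a multiple of $\tau$. The remainder $E=A-A_0$ also lies in $\mathcal A_m$. By concavity, $\sum_{l,i}|A(l,i)|^q\leq m$. Since $(2-q)/q=2\alpha$, it follows that
\[
\|E\|_F^2\leq\tau^{2-q}m=m\sigma^2\qquad\text{and}\qquad\sum_{l,i}\frac{|A_0(l,i)|}{\tau}\leq\sum_{l,i}\frac{|A(l,i)|^q}{\tau^q}\leq ms.
\]
Thus $A_0/\tau$ is a sum of at most $ms$ signed matrix units, and the number of possible $A_0$ is at most
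\[
(4nm+1)^{ms}\leq\exp(Cn^{5/3}\log n).
\]
We have $d^2\geq n^{2-4\alpha/3}$ and $2-4\alpha/3>5/3$. Hence, with high probability, the conclusion of Lemma \ref{lem-flat} holds for all these $A_0$ at once. Applying it to $A_0$ and to the columns of $E$ gives
\[
\|U'\Gamma A\|_F\leq C\sigma\sqrt d+C_p\big(\sqrt\sigma\,\|E\|_F+n^{-\alpha}\sqrt m\big)\leq C_p\sqrt n\,\sigma^{3/2}.
\]
If $T=\Gamma A$ has rank $n$, then $d=\tr(U'TT^{\dagger}U'^T)\leq\|U'T\|_F\|T^{\dagger}\|_F$. We conclude that $\|T^{\dagger}\|_F^2\geq c_pn/\sigma=c_pn^2/d$. \qed

\section{The upper bound: Proof of Theorem \ref{th-upper}}

We need one consequence of Lemma \ref{lem-gauss}(ii) and (iii). Let $M$ be fixed, and let $G$ be a Gaussian matrix with at most $n$ columns. Then, with high probability,
\begin{equation}\label{eq-chevet}
\|MG\|_{q\to2}\leq C_p\Big(\frac{\|M\|_F}{\sqrt n}+n^{-\alpha}\|M\|\Big).
\end{equation}

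\begin{proof}[Proof of Theorem \ref{th-upper}]
Let $j_0=\lceil n^{1-2\alpha/3}\rceil$. Set $j=j_0$ if $m-n\leq j_0$, and $j=\min\{m-n,\lfloor n/2\rfloor\}$ otherwise. Put $\sigma=j/n$, so that $n^{-\alpha}\leq\sigma^{3/2}$. It is enough to prove $\varphi_m(X_n)\leq C_pn^{\alpha}\sigma^{-1/2}$.

Let $\Gamma_0=\Gamma_{[n]}$. By Lemma \ref{lem-szarek} and a union bound, we may assume \eqref{eq-good} and
\begin{equation}\label{eq-profile}
s_{n-d}(\Gamma_0)\geq cd/n\qquad\text{for all }j\leq d<n.
\end{equation}
We will construct a set $J\subset[2n]$ with $n\leq|J|\leq m$ and a matrix $T\in\R^{n\times|J|}$ of rank $n$, depending only on $\Gamma_J$, such that with high probability
\begin{equation}\label{eq-T}
\|T^Tx\|_p\leq C_p\|x\|_X,\qquad\|T^{\dagger}\Gamma_J\|\leq1,\qquad\|T^{\dagger}\|\leq\frac C\sigma,\qquad\|T^{\dagger}\|_F^2\leq\frac{Cn}{\sigma}.
\end{equation}

\emph{Case 1: $m-n>j_0$.} Take $J=[n+j]$ and $T=\Gamma_J$. The first two estimates are immediate. Since $j\geq n^{2/3}$, Lemma \ref{lem-gauss}(i) with $t=j/(6\sqrt n)$ gives $s_n(T)\geq\sigma/6$ with high probability. Also $TT^T\succeq\Gamma_0\Gamma_0^T$, so \eqref{eq-profile} yields
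\begin{equation}\label{eq-frob}
\|T^{\dagger}\|_F^2\leq\frac{Cj}{\sigma^2}+C\sum_{d\geq j}\frac{n^2}{d^2}\leq\frac{Cn}{\sigma}.
\end{equation}

\emph{Case 2: $m-n\leq j_0$.} Take $J=[n]$ and $T=\Gamma_0+\sigma U_0V_0^T$. Here the columns of $U_0,V_0\in\R^{n\times j}$ are the left and right singular vectors of $\Gamma_0$ for its $j$ smallest singular values. Thus $T$ is obtained from $\Gamma_0$ by adding $\sigma$ to these singular values. The last three estimates in \eqref{eq-T} follow from \eqref{eq-profile}, as in \eqref{eq-frob}.

The range of $V_0$ is a uniformly distributed $j$-dimensional subspace of $\R^n$. It has the same law as the row space of a $j\times n$ Gaussian matrix $G$, and $s_j(G)\geq1/4$ with high probability. By \eqref{eq-chevet} with $M=I_j$ and duality, $\|V_0\|_{2\to p}\leq C_p(\sqrt\sigma+n^{-\alpha})\leq C_p\sqrt\sigma$. Moreover, \eqref{eq-good} gives $|x|\leq4(2n)^{\alpha}\|x\|_X$. Therefore
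\[
\|T^Tx\|_p\leq\|\Gamma_0^Tx\|_p+C_p\sigma^{3/2}|x|\leq\big(1+C_p\sigma^{3/2}n^{\alpha}\big)\|x\|_X\leq C_p\|x\|_X,
\]
because $\sigma\leq2n^{-2\alpha/3}$ in this case. This proves \eqref{eq-T}.

In both cases the columns of $\Gamma$ outside $J$ are independent of $T$. By \eqref{eq-chevet} and \eqref{eq-T},
\[
\|T^{\dagger}\Gamma\|_{q\to2}\leq1+C_p\big(\sigma^{-1/2}+n^{-\alpha}\sigma^{-1}\big)\leq C_p\sigma^{-1/2}.
\]
Define $S=T^T:X_n\to\ell_p^{|J|}$ and $V=(T^{\dagger})^T:\ell_p^{|J|}\to X_n$. Then $VS=\mathrm{id}$ and $\|S\|\leq C_p$, while
\[
\|V\|\leq|J|^{\alpha}\,\|\Gamma^T(T^{\dagger})^T\|_{2\to p}=|J|^{\alpha}\,\|T^{\dagger}\Gamma\|_{q\to2}\leq C_pn^{\alpha}\sigma^{-1/2}.
\]
As $|J|\leq m$, the theorem follows.
\end{proof}

\end{document}
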